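\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}{Lemma}[thm]
\newtheorem{scor}[slem]{Corollary}
\theoremstyle{definition}
\newtheorem{ind}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sind}[slem]{}
\newtheorem{srmk}[slem]{Remark}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sG}{\mathcal G}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\cond}{\textup{($\diamondsuit$)}}
\newcommand{\condl}{\textup{($\diamondsuit$)$_{\mathrm{loc}}$}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rank}
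\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Simultaneous Normalization]{A Local Numerical Criterion for\\ Simultaneous Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Chiang-Hsieh--Lipman and Koll\'ar use Hilbert polynomials to characterize the projective families that have a simultaneous normalization. We give a numerical criterion with no projectivity or properness assumption. It is local on the total space, allows a nonnormal locus of any dimension, and holds over seminormal bases, algebraic or analytic. We also show that simultaneous normalizability can be tested on one-parameter families, and that the Hilbert polynomial criterion needs only the nonnormal locus to be projective. Seminormality cannot be weakened. Our local numbers depend on finitely many auxiliary functions, and we show that the analytic types of the germs of the fibers are not by themselves enough.
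\end{abstract}

\keywords{simultaneous normalization, Hilbert polynomial, Weierstrass division}
\subjclass[2020]{14B05, 32S15}
\maketitle

\section*{Introduction}

Rings are commutative and schemes are noetherian. The normalization of a ring or space means that of its reduction, and is marked by a bar. A map is \emph{normal} if it is flat with geometrically normal fibers. As in \cite{CL} and \cite{Ko}, a \emph{simultaneous normalization} of $f\colon X\to Y$ is a finite map $Z\to X$ such that $Z\to Y$ is normal and $Z_y\to X_y$ is a normalization for every $y\in Y$. If one exists, $f$ is \emph{equinormalizable}.

\begin{defn}
A finite-type map of excellent schemes, or a holomorphic map of complex spaces, $f\colon X\to Y$ satisfies \cond\ if:
\begin{itemize}
\item $Y$ is reduced;
\item the nonempty fibers all have pure dimension $d\ge1$;
\item the points where $f$ is smooth are dense in every fiber.
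\end{itemize}
\end{defn}

The main examples are flat families of geometrically reduced $d$-dimensional varieties.

For flat families of reduced curves over a normal base, equinormalizability is equivalent to constancy of the $\delta$-invariant (Teissier and Raynaud \cite{Te}; see \cite[Thm.\,4.1]{CL}). In higher dimensions, Chiang-Hsieh and Lipman \cite[Thms.\,4.2, 5.8]{CL} proved that for \emph{projective} $f$ it is equivalent to constancy of the Hilbert polynomial of $\ol{\sO_{X_y}}$. Koll\'ar \cite[Thm.\,12]{Ko} extended this to seminormal bases and generically reduced fibers, still for projective $f$, and represented the functor of simultaneous normalizations for proper $f$. Without projectivity, the numerical criteria known to us require \emph{isolated} nonnormal points. Greuel \cite{Gr} and Greuel--Pfister \cite{GP} treat such points, reduced or not, over a one-dimensional regular base, and the extension to normal bases of any dimension is conjectured in \cite{GP}. L\^e \cite{Le} treats generically reduced curves over a smooth base when $\ol X$ is Cohen--Macaulay.

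The introduction to \cite{CL} raises two issues about its main theorem. One is to find local invariants that detect equinormalizability at a point. The other is to assume projectivity only of the locus $N$ where $f$ is not normal. We resolve both. In the following summary $f$ satisfies \cond, $Y$ is seminormal, and the relevant closed points of $Y$ have perfect residue fields.

\smallskip
(1) \emph{A local criterion} (Theorems \ref{main} and \ref{mainan}). Near $x\in X$ we choose a finite list of functions, called a \emph{frame}. From a nearby fiber $X_y$ and the restrictions to it of these functions we compute numbers $\ell_{d-1}(y),\dots,\ell_0(y)$. Then $f$ is equinormalizable at $x$ if and only if these numbers are independent of~$y$. Nothing is assumed about $N$. For reduced curves this is the $\delta$-constant criterion.

(2) \emph{A valuative criterion} (Theorems \ref{val} and \ref{mainan}). The map $f$ is equinormalizable if and only if all its one-parameter pullbacks are. An analytic germ has an equinormalizable stratum, generalizing the $\delta$-constant stratum (Corollary~\ref{stratum}).

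(3) \emph{The projective criterion} (Theorems \ref{proj} and \ref{projan}). If $f$ is flat and $N$ is projective over $Y$, then $f$ is equinormalizable if and only if the Hilbert polynomial of $[\ol{\sO_{X_y}}]-[\sO_{X_y}]$ is locally constant. The polarization need not extend to any thickening of $N$. The case of finite $N$ gives, for fibers of pure dimension, the $\delta$-constant criterion conjectured in \cite{GP}.

\smallskip
One would like best a criterion that, like $\delta$-constancy, uses only the analytic types of the germs $(X_y,p)$. \emph{No such criterion exists, already for surfaces} (Proposition~\ref{nogo}). Moreover, Theorem~\ref{main} fails over every base that is not seminormal (Proposition~\ref{sharp}).

After some algebra in \S1, we define frames in \S2 and study limits of normalizations along valuations in \S3. The algebraic theorems are proved in \S4, the analytic ones in \S5, and the negative results in \S6.

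The device of replacing $\ol\sO$ by $\sO/h\ol\sO$, for a universal denominator $h$, is taken from \cite{CL}. Frames are a form of the generalized Weierstrass division in Hironaka's flatness criterion \cite{Hi}; compare \cite{ABM}. That criterion concerns the fibers of a given module. The difficulty here is that the modules $\sO_{X_y}/h\ol{\sO_{X_y}}$ are not known in advance to be the fibers of one module.

\section{Preliminaries.}

\begin{ind} We use the following standard facts. ``DVR'' means discrete valuation ring.
\end{ind}

\begin{sind}\label{nbc}
Let $A\to A'$ be a normal map of noetherian rings. If $A$ is normal, so is $A'$. For an $A$-algebra $C$, the integral closure of $A'$ in $C\otimes_AA'$ is obtained by base change from that of $A$ in $C$ \cite[(6.14.1), (6.14.4)]{EGA}. In particular, normalization commutes with completion of excellent local rings and with separable extension of a ground field. The locus where a finite-type map is normal is open \cite[(11.1.1), (12.1.6)]{EGA}.
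\end{sind}

\begin{sind}\label{sn}
A reduced excellent ring $R$ is \emph{seminormal} if it contains every $c\in\ol R$ with this property: for each $y\in\spec R$, the values of $c$ at the points over $y$ all equal one and the same element of the residue field $\kappa(y)$. Equivalently, $t\in\ol R$ and $t^2,t^3\in R$ imply $t\in R$ \cite{Sw}. The completion of an excellent seminormal local ring is seminormal \cite[\S5]{GT}.
\end{sind}

\begin{sind}\label{dvr}
An excellent local domain $(S,\mathfrak n)$ which is not a field is dominated by a DVR $V\subset\Frac S$ essentially of finite type over $S$: localize the normalized blowup of $\mathfrak n$ at an exceptional divisor. If $S$ is normal and $\xi\in\Frac S$ has positive value in every such $V$, then $\xi\in\mathfrak n$. Indeed, if $\xi\notin S$ then $(\mathfrak n,\xi^{-1})$ is a proper ideal of $S[\xi^{-1}]$, and we can dominate the localization at a maximal ideal containing it.
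\end{sind}

\begin{sind}\label{nak}
If $(S,\mathfrak n)$ is a complete local ring and $E$ is an $\mathfrak n$-adically separated module with $E/\mathfrak nE$ finite-dimensional, then $E$ is finite over $S$ \cite[Thm.\,8.4]{Ma}.
\end{sind}

\begin{sind}\label{CG}
Let $k$ be a perfect field. A reduced complete noetherian local $k$-algebra of pure dimension~$d$, with residue field finite over $k$, is finite and generically \'etale over a subring $k[[z_1,\dots,z_d]]$. In positive characteristic this follows from the Cohen--Gabber theorem \cite[Exp.\,IV, 2.1.1]{ILO}, the coefficient field being unique.
\end{sind}

\begin{lem}\label{closed}
Let $R$ be reduced and excellent, let $R\to C$ be a normal map of noetherian rings, and let $t\in C$ be regular on every fiber. Then $t$ is regular and $C$ is integrally closed in $C[1/t]$.
\end{lem}

\begin{proof}
A finite $R$-module $E$ is filtered by modules $R/y$ with $y$ prime, so $t$ is regular on $C\otimes_RE$. An integral element of $C[1/t]$ lies in the normal ring $C\otimes_R\ol R$. Its class in $C\otimes_R(\ol R/R)$ is killed by a power of $t$, hence is zero.
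\end{proof}

\begin{defn}\label{loc}
A local homomorphism $\phi\colon(R,\fm,k)\to A$ of complete noetherian local rings satisfies \condl\ if:
\begin{enumerate}
\item $R$ is reduced, $k$ is perfect, and the residue field of $A$ is finite over $k$;
\item $A/\fm A$ has pure dimension $d\ge1$, and for each minimal prime $\fp$ of $\fm A$ the ring $A_\fp$ is $R$-flat and $A_\fp/\fm A_\fp$ is a field;
\item every minimal prime of $A$ is contained in such a $\fp$.
\end{enumerate}
\end{defn}

\begin{sind}\label{phix}
If $f$ satisfies \cond, $x$ is closed in its fiber, and $y_0=f(x)$ has perfect residue field, then $\phi_x\colon\widehat\sO_{Y,y_0}\to\widehat\sO_{X,x}$ satisfies \condl. Conditions (1) and (2) follow from excellence. For (3), a minimal prime $\fq$ of $A=\widehat\sO_{X,x}$ lies over a component of $X$ which is generically smooth of relative dimension $d$ over a component $Y_1$ of $Y$. Excellent local domains are formally equidimensional, so $\dim A/\fq=\dim\sO_{Y_1,y_0}+d$. Hence $\dim A/(\fq+\fm A)\ge d$, which gives (3).
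\end{sind}

\section{Frames and their numerical invariants.}

In \S\S2--3, $\phi\colon R\to A$ satisfies \condl.

\begin{ind}\label{model}
Let $A'$ be the semilocalization of $A$ at the minimal primes of $\fm A$, and let $B$ be the integral closure of $A$ in $A'$. Since $A'/\fm A'$ is the total quotient ring of $\ol{A/\fm A}$, there is a natural map $B\to\ol{A/\fm A}$. Its cokernel $T$ is the \emph{defect} of $\phi$.

Choose $z_1,\dots,z_d\in A$ whose images in $(A/\fm A)_{\rm red}$ are as in \ref{CG}. For $0\le j\le d$ put
\[
P_j=R[[z_1,\dots,z_j]],\qquad k_j=k[[z_1,\dots,z_j]],\qquad P=P_d.
\]
Then $A$ is finite over $P$, and $A'=A\otimes_PP_{\fm P}$. By the fiberwise flatness criterion, $A'$ is finite \'etale over $P_{\fm P}$. The field $\Frac k_d$ is infinite, so some $w\in A$ generates $A'$ as a $P_{\fm P}$-algebra. Let $g$ be its characteristic polynomial.

By Lemma~\ref{closed}, $P$ is integrally closed in $P_{\fm P}$. So the characteristic polynomials of elements of $B$, including $g$, have coefficients in $P$. Set
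\[
\Lambda=P[w]/(g),\qquad h=g'(w),\qquad D=\operatorname{Norm}_{\Lambda/P}(h)\notin\fm P.
\]
Euler's trace formula gives $\Lambda\subset B\subset h^{-1}\Lambda$. We put
\[
M=hB\subset\Lambda,\qquad Q=\Lambda/M.
\]
If $R$ is normal then $B=\ol\Lambda=\ol A$.

The letter $\kappa$ will denote a finite extension of $\kappa(y)$ for some $y\in\spec R$, and $\otimes\kappa$ means $\otimes_R\kappa$. The integral closure $S$ of $R/y$ in $\kappa$ is a complete normal local domain, finite over~$R$. So $P\otimes\kappa$, a localization of $S[[z_1,\dots,z_d]]$, is a normal domain. The fiberwise counterparts of $M$ and $Q$ are
\[
M[\kappa]=h\cdot\ol{\Lambda\otimes\kappa}\subset\Lambda\otimes\kappa,\qquad Q[\kappa]=(\Lambda\otimes\kappa)/M[\kappa].
\]
For $\kappa=\kappa(y)$ we write $M[y]$ and $Q[y]$. Integral dependence persists under base change, so $M$ maps into $M[\kappa]$.
\end{ind}

\begin{slem}\label{dom}
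Every irreducible component of $\spec(A\otimes\kappa)$ dominates $\spec(P\otimes\kappa)$. Consequently $\ol{A\otimes\kappa}=\ol{\Lambda\otimes\kappa}$.
\end{slem}

\begin{proof}
For the first assertion we may take $\kappa=\kappa(y)$. By \ref{loc}(3) the finite map $A\to\ol B$ has nilpotent kernel. So a prime of $A$ over $y$ lifts to a prime $\fq$ of $\ol B$, lying over some prime $y'$ of $\ol R$. Each factor of $\ol B$ is a domain which is an integral extension of a factor of $\ol P=\ol R[[z_1,\dots,z_d]]$. By going-down, $\fq$ contains a prime lying over $y'\ol P$, as required. The second assertion follows because $A$ and $\Lambda$ agree over $\Frac(P\otimes\kappa)$.
\end{proof}

Multiplication by $h$ therefore identifies $T$ with $M[k]/(\text{image of }M)$, and we have an exact sequence
\begin{equation}\label{Tseq}
0\to T\to Q/\fm Q\to Q[k]\to0.
\end{equation}
Thus $B$, $M$, $Q$ and $T$ are determined by the pair $(R,g)$. Replacing $R$ by a ring $S$ as above, and $g$ by its image, gives objects $B_S$, $M_S$, $T_S$, with $M_S\otimes_S\kappa=M[\kappa]$. The arguments below about $\Lambda$ and $M$ apply equally to $(S,g)$.

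\begin{defn}\label{frame}
Given elements $b_{j,a}\in\Lambda$ $(0\le j<d,\ 1\le a\le e_j)$, let $W_j$ be the free $P_j$-module on the symbols $b_{j,a}$. Put $W=\bigoplus_jW_j$, and define $W_{>j}$ and $W_{\ge j}$ in the obvious way. These map naturally to $\Lambda$; a quotient by one of them means the quotient by its image.

The data $(z,w,b)$ form a \emph{frame} if, for each $j<d$, the $k_j$-module $Q[k]/W_{>j}$ is finite and the $b_{j,a}$ form a basis of its tensor product with $\Frac k_j$. The frame is \emph{general} if $T=0$ or $T$ is finite over $k_j$ for $j=\dim T$.

For $y\in\spec R$ set
\[
\ell_j(y)=\rk_{P_j\otimes\kappa(y)}\Bigl(Q[y]\big/\bigl(W_{>j}\otimes\kappa(y)\bigr)\Bigr)\in\mathbb N\cup\{\infty\}.
\]
\end{defn}

These numbers involve only the fiber over $y$ and the restriction to it of the frame. We have $\ell_j(\fm)=e_j$.

\begin{sind}\label{exist}
\emph{General frames exist.} The module $Q[k]$ is killed by $D$. Suppose that $W_{>j}$ has been chosen and that $Q[k]/W_{>j}$ is a finite torsion $k_{j+1}$-module. Take a nonzero series killing it; if $j\ge\dim T$, take one that also kills $T$. A substitution $z_i\mapsto z_i+z_{j+1}^{n_i}$ $(i\le j)$ makes this series $z_{j+1}$-regular. For infinite $k$, a general linear change of $z_1,\dots,z_{j+1}$ also does so. The rings $P_i$ with $i>j$ are unchanged, and the modules in question become finite over $k_j$. Now choose the $b_{j,a}$ and continue downward. Finitely many modules $T$ can be handled at once.
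\end{sind}

\begin{sind}\label{props}
For any frame, $W\otimes k\to Q[k]$ is bijective. The support of $Q[k]$ in $\spec k_d$ is the zero set of $D$, so $D$ is $z_d$-regular and $P/DP$ is a finite free $P_{d-1}$-module. A frame remains a frame over each $S$ as in \ref{model}, since the residue field of $S$ is finite and separable over $k$.
\end{sind}

\begin{srmk}
If $d=1$ then $\ell_0(y)=\rk_R(\Lambda/h\Lambda)-\delta(\Lambda\otimes\kappa(y))$. If also $A$ is flat with reduced closed fiber, then $A/\Lambda$ is finite and free over $R$. So $\ell_0(y)+\delta(A\otimes\kappa(y))$ is independent of $y$.
\end{srmk}

\section{Equinormalization and valuations.}

Fix a frame.

\begin{ind}\label{tests}
Until Corollary~\ref{inj}, suppose that $R$ is normal and not a field, and fix $j<d$. Put $R_j=(P_j)_{\fm P_j}$ and $K_j=\Frac P_j$. A \emph{$j$-test} is a DVR $V\subset K_j$ dominating $R_j$ and essentially of finite type over it. Write $v$, $\pi$ and $k_V$ for its valuation, a uniformizer and its residue field. Tensor products of $P_j$-modules with $V$, $K_j$ or $k_V$ are taken over $P_j$, without completion.

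The noetherian ring $P_V=P\otimes V$ is $V$-flat, and $P_V/\pi P_V\subset k_V[[z_{j+1},\dots,z_d]]$ is a domain in which $D\ne0$. Set
\[
\Lambda_V=\Lambda\otimes V,\qquad M_V=\Lambda_V\cap(M\otimes K_j),
\]
and let $L_V$ be the image of $M_V$ in $\Lambda\otimes k_V$. Call $V$ \emph{subordinate} if $L_V\subset M[k]\otimes k_V$, and \emph{exact} if equality holds.
\end{ind}

\begin{slem}\label{sub}
If $j=0$ or $\operatorname{char}k=0$, then every $j$-test is subordinate.
\end{slem}

\begin{proof}
For $u\in M_V$, the characteristic polynomial of $u/h$ has coefficients in $P_V[1/D]\cap P_V[1/\pi]=P_V$. So the reduction of $u/h$ modulo $\pi$ is integral over $P_V/\pi P_V$. In both cases $k_V$ is separable over $\Frac k_j$. Hence $\ol{\Lambda\otimes k}\otimes k_V$ is normal, and contains this reduction.
\end{proof}

\begin{slem}\label{div}
Suppose that every $j$-test is subordinate. Let $u\in\Lambda$ reduce modulo $\fm$ to an element of $M[k]$. Suppose that $su-c\in M$, where $0\ne s\in P_j$ and $c\in W_{\ge j}$. Then there are $t\in P_j\setminus\fm P_j$ and $c'\in\fm W_{\ge j}$ such that
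\[
tc=sc'\qquad\text{and}\qquad tu-c'\in M.
\]
\end{slem}

\begin{proof}
We claim that $c\in s\pi(W_{\ge j}\otimes V)$ for each $j$-test $V$. If not, $c=\pi^nc_1$ with $n\le v(s)$ and $c_1\not\equiv0\pmod\pi$. Then $\pi^{-n}su-c_1\in M_V$, so the reduction of $c_1$ maps into $M[k]\otimes k_V$. This is impossible, because $W_{\ge j}\otimes k\to Q[k]$ is an injective $k_j$-linear map and $k_V$ is flat over $k_j$.

Expand the components of $c$ as series in $z_{j+1},\dots,z_{d-1}$, with coefficients $\gamma\in P_j$. By the claim, $v(\gamma/s)>0$ for every test, so $\gamma/s\in\fm R_j$ by \ref{dvr}. The $\gamma$ generate a finitely generated ideal. Hence a single $t\notin\fm P_j$ gives $t\gamma/s\in\fm P_j$ for all $\gamma$, and this defines $c'$.

Put $\xi=(tu-c')/h$. Since $s\xi\in B$, the characteristic polynomial of $\xi$ has coefficients in $P[1/s]\cap P[1/D]$. This intersection is $P$, because $s$ is regular on $P/DP$ by \ref{props}. So $\xi\in B$.
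\end{proof}

We return to an arbitrary reduced $R$.

\begin{scor}\label{inj}
For every $\kappa$, the map $W\otimes\kappa\to Q[\kappa]$ is injective. Hence $W\to Q$ is injective, and $\ell_j(y)\ge\ell_j(\fm)$ for all $j$ and $y$.
\end{scor}

\begin{proof}
Pass to the ring $S$ with fraction field $\kappa$ from \ref{model}. If $S$ is a field, use \ref{props}. Otherwise let $c\in W\otimes_RS$ map into $M_S$. By Lemmas \ref{sub} and \ref{div}, with $j=0$ and $u=0$, the element $c$ is divisible by every nonzero $s\in S$. So $c=0$. The remaining assertions follow, since $R$ is reduced.
\end{proof}

Write $Q_i=Q/W_{>i}$ for $0\le i<d$. By \eqref{Tseq} and \ref{props} there are exact sequences
\begin{equation}\label{Qi}
0\to T\to Q_i/\fm Q_i\to Q[k]/W_{>i}\to0.
\end{equation}
By \ref{nak} and descending induction, \emph{$Q_i$ is finite over $P_i$ whenever $T$ is finite over $k_i$}.

\begin{prop}\label{Tzero}
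The map $\phi$ is equinormalizable if and only if $T=0$. In that case $B$ is its only simultaneous normalization, $\Lambda=M\oplus W$, $M\otimes\kappa=M[\kappa]$ for every $\kappa$, and $\ell_j(y)=e_j$ for all $j$ and $y$.
\end{prop}

\begin{proof}
Let $C$ be a simultaneous normalization. It is $R$-flat and $C/\fm C$ is torsion-free over $k_d$, so $C$ embeds in $C\otimes_PP_{\fm P}$ \cite[Thm.\,22.5]{Ma}. The map $A'\to C\otimes_PP_{\fm P}$ is bijective modulo $\fm$ and has $R$-flat target, so it is bijective. Thus $C\subset B$, and $T=0$.

Conversely, let $T=0$. Then $W\to Q$ is surjective modulo $\fm$. It is therefore surjective, since $W$ is $\fm$-adically complete and $Q$ is separated. By \ref{inj}, $\Lambda=M\oplus W$, so $B\cong M$ is $R$-flat. In the decomposition
\[
\Lambda\otimes\kappa=(M\otimes\kappa)\oplus(W\otimes\kappa),
\]
$M[\kappa]$ contains the first summand and, by \ref{inj}, meets the second trivially. Hence $M\otimes\kappa=M[\kappa]$, that is, $B\otimes\kappa=\ol{A\otimes\kappa}$. So $B$ is a simultaneous normalization. Any $C$ as above equals $B$ by Nakayama's lemma.

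Finally, $Q/W_{\ge j}$ is zero for $j=0$. For $j>0$ it is finite over $P_{j-1}$, hence killed by a monic polynomial in $z_j$. So $\ell_j(y)\le e_j$, and equality follows from \ref{inj}.
\end{proof}

\begin{scor}\label{glob}
Let $f$ be a scheme map satisfying \cond, and let $N$ be the locus where $f$ is not normal. Suppose that $\kappa(f(x))$ is perfect for all closed points $x$ of $N$. Then $f$ is equinormalizable if and only if $\phi_x$ is so for all these $x$.
\end{scor}

\begin{proof}
Write $\phi_x\colon R\to A$. The map $\spec A\to X\times_Y\spec R$ is normal, by excellence. So a simultaneous normalization of $f$ pulls back to one of $\phi_x$.

For the converse, let $Z$ be the normalization of $X$ in the reduced dense open set $X\setminus N$. It is finite over $X$. By \ref{nbc}, its pullback to $A$ is the integral closure of $A$ in $\Gamma(U,\sO_U)$, where $U$ is the inverse image of $X\setminus N$ in $\spec A$. Now $U$ contains $\spec A'$ and is normal over $R$. By \ref{dom}, the elements of $P\setminus\fm P$ are regular on its fibers. Lemma~\ref{closed} gives $B\subset\Gamma(U,\sO_U)\subset A'$, so the pullback of $Z$ is $\spec B$. By \ref{Tzero} and faithfully flat descent, $Z$ is a simultaneous normalization over $\spec\sO_{X,x}$. These local schemes cover $N$, and $Z=X$ outside $N$.
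\end{proof}

\begin{prop}\label{jump}
Suppose that $R$ is normal, $T\ne0$, $j=\dim T$, and the frame is general. If every $j$-test is subordinate, then $\rk_{P_j}Q_j>e_j$ and no $j$-test is exact.
\end{prop}

\begin{proof}
The $P_j$-module $Q_j$ is finite, and the $b_{j,a}$ are independent in it by \ref{inj}. Suppose that its rank is $e_j$. Then some nonzero $s\in P_j$ kills $Q/W_{\ge j}$. Let $u\in\Lambda$ represent an element of $T$. Lemma~\ref{div} gives $tu\in M+\fm\Lambda$ for some $t\in P_j\setminus\fm P_j$. So $T$ is a finite torsion $k_j$-module, contrary to $\dim T=j$.

If $V$ were exact, consider $\Lambda_V/(M_V+W_{>j}\otimes V)$. It is a quotient of $Q_j\otimes V$, hence finite over $V$. Its generic fiber is $Q_j\otimes K_j$. Its closed fiber is $(Q[k]/W_{>j})\otimes k_V$, which has dimension $e_j$. This would give $\rk Q_j\le e_j$.
\end{proof}

\begin{srmk}\label{meaning}
Let $R$ be a DVR with generic point $\eta$, let $T\ne0$ have dimension $j$, and let the frame be general. The module $Q$ is $R$-torsion-free, by the last paragraph of the proof of \ref{div}. So is each $Q_i$, since $W\to Q$ is injective modulo $\fm$. Taking ranks in \eqref{Qi} gives
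\[
\ell_i(\eta)=\ell_i(\fm)\quad(i>j),\qquad \ell_j(\eta)-\ell_j(\fm)=\rk_{k_j}T.
\]
Thus the first jump is the multiplicity of $T$ over $k_j$ and does not depend on $w$ or the $b_{i,a}$. By Lemma~\ref{hilb} below, the jump in the Hilbert polynomial measures the same defect globally.
\end{srmk}

\section{Main Theorems.}

\begin{thm}\label{main}
Let $\phi\colon R\to A$ satisfy \condl, with $R$ seminormal. For any frame the following are equivalent.

{\rm(i)} $\phi$ is equinormalizable.

{\rm(ii)} The numbers $\ell_{d-1}(y),\dots,\ell_0(y)$ are independent of $y\in\spec R$.

{\rm(iii)} The number $\ell_0(y)$ is independent of $y\in\spec R$.

\noindent If $R$ is normal, it suffices in {\rm(iii)} to compare the generic and closed points.
\end{thm}

\begin{proof}
In view of \ref{Tzero}, we need only deduce $T=0$ from (iii). We may assume that $R$ is not a field. By (iii) and \ref{inj}, the maps $W\otimes\kappa(y)\to Q[y]$ are bijective. Let $u\in\Lambda$ lift a given element of $M[k]$, and let $c_y\in W\otimes\kappa(y)$ be the element with $u-c_y\in M[y]$.

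Let $y$ be a minimal prime and $S=\ol{R/y}$. Clear denominators and apply Lemmas \ref{sub} and \ref{div} over $S$, with $j=0$. This shows that the coefficients of $c_y$ lie in the maximal ideal of $S$, and that $u-c_y\in M_S$. Together these $c_y$ form an element $c\in W\otimes_R\ol R$.

Now let $y'$ be any prime of $\ol R$, lying over $y$, and let $c(y')$ be the image of $c$ in $W\otimes\kappa(y')$. Both $u-c(y')$ and $u-c_y$ lie in $M[\kappa(y')]$, so $c(y')=c_y$ by \ref{inj}. By seminormality every coefficient of $c$ lies in $R$, hence in $\fm$. When $R$ is normal this step is unnecessary, and only the generic point has been used.

The element $(u-c)/h$ of $\Lambda[1/D]$ is integral over $\ol P$, hence over $P$. So $u-c$ lies in $M$ and has the same reduction as $u$. Thus $T=0$.
\end{proof}

\begin{scor}\label{descent}
Let $R$ be seminormal. If $T_S=0$ for $S=\ol{R/y}$ and every $y\in\spec R$, then $\phi$ is equinormalizable. If $\operatorname{char}k=0$, the minimal primes $y$ suffice.
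\end{scor}

\begin{proof}
If $T_S=0$ then $\ell_0(y)=e_0$, by \ref{Tzero} applied over $S$. In characteristic $0$, choose a prime $y'$ of $\ol R$ over a given $y$. Applying \ref{Tzero} over a factor of $\ol R$ gives
\[
W\otimes\kappa(y')\cong Q[\kappa(y')]=Q[y]\otimes_{\kappa(y)}\kappa(y'),
\]
so again $\ell_0(y)=e_0$.
\end{proof}

\begin{thm}\label{val}
Let $f\colon X\to Y$ be as in Corollary~\textup{\ref{glob},} with $Y$ seminormal. Then $f$ is equinormalizable if and only if $X_V=X\times_Y\spec V\to\spec V$ is equinormalizable for every excellent DVR $V$ and every map $\spec V\to Y$.
\end{thm}

\begin{proof}
Simultaneous normalizations are preserved by base change, so the condition is necessary. Assume that it holds. Taking $V=\kappa(y)[[t]]$ shows that every $\ol{X_y}$ is geometrically normal. So normalization of the fibers of $f$ commutes with all field extensions.

Consider $\phi_x\colon R\to A$ for a closed point $x$ of $N$; the ring $R$ is seminormal by \ref{sn}. By \ref{glob} and \ref{descent} it suffices to prove $T_S=0$ for each $S=\ol{R/y}$. Suppose that $T_S\ne0$, put $j=\dim T_S$, and choose a general frame over $S$. For the rest of the proof $P$, $P_j$, $\Lambda$, $B$, $M$ and $k$ refer to $S$, and $A_S=A\otimes_RS$. We show that every $j$-test $V$ is exact, which contradicts Proposition~\ref{jump}.

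The ring $V$ is an excellent DVR over $Y$. Pull back the simultaneous normalization of $X_V$ along
\[
\spec(A_S\otimes_{P_j}V)\to X_V,
\]
obtaining a finite $P_V$-algebra $C$. The map $\spec A_S\to X\times_Y\spec S$ is normal. So by the first paragraph, \ref{nbc} and \ref{dom},
\[
C[1/\pi]=B\otimes K_j,\qquad C/\pi C=\ol{\Lambda\otimes k}\otimes k_V.
\]
Let $C'$ be the image of $C$ in $C[1/\pi]$. It contains $\Lambda_V$. Its localization at the prime $\pi P_V$ is free of rank $\deg g$ over a DVR, so $C'/\pi C'$ has rank $\deg g$ over the domain $P_V/\pi P_V$. The module $C/\pi C$ is torsion-free of the same rank. Hence the surjection $C/\pi C\to C'/\pi C'$ is bijective.

In particular, $\Lambda_V/\pi\Lambda_V\to C'/\pi C'$ is injective and $h$ is regular on $C'/\pi C'$. Therefore
\[
\Lambda_V[1/\pi]\cap C'=\Lambda_V,\qquad hC'[1/\pi]\cap C'=hC'.
\]
Since $hC'[1/\pi]=M\otimes K_j\subset\Lambda_V[1/\pi]$, we get $M_V=hC'$. Reducing modulo $\pi$ gives $L_V=M[k]\otimes k_V$.
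\end{proof}

Now let $f$ be flat and satisfy \cond. Let $N\subset X$ be \emph{any} closed subscheme, projective over $Y$, outside which $f$ is normal. Let $\mathcal I$ be its ideal and $\mathcal L$ a relatively ample invertible sheaf on $N$. For a coherent sheaf $\sG$ on $X_y$ with support in $N_y$, define the polynomial
\[
\sH(\sG)(n)=\sum_{i\ge0}\chi\bigl((\mathcal I^i\sG/\mathcal I^{i+1}\sG)\otimes\mathcal L^n\bigr).
\]
By the Schreier refinement theorem, any finite filtration with quotients killed by $\mathcal I$ gives the same sum. So $\sH$ is additive on exact sequences. By ampleness, $\sH(\sG)=0$ only if $\sG=0$. With $\nu_y\colon\sO_{X_y}\to\ol{\sO_{X_y}}$ the natural map, put
\[
\delta(X_y)=\sH(\coker\nu_y)-\sH(\ker\nu_y).
\]
For reduced fibers this is the Hilbert polynomial of $\ol{\sO_{X_y}}/\sO_{X_y}$.

\begin{thm}\label{proj}
In this situation, let $Y$ be seminormal, with perfect residue fields at its closed points. Then $f$ is equinormalizable if and only if $\delta(X_y)$ is locally constant on $Y$.
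\end{thm}

\begin{proof}
We begin with one-parameter families.

\begin{slem}\label{hilb}
Let $V$ be an excellent DVR over $Y$. Let $X_\eta$ and $X_0$ be the generic and closed fibers of $X_V$, and put $Z=\ol{X_V}$. Then $\sO_{Z_0}\subset\ol{\sO_{X_0}}$, and the quotient $\sT$ satisfies
\[
\delta(X_0)-\delta(X_\eta)=\sH(\sT).
\]
\end{slem}

\begin{proof}
The scheme $Z$ is normal and $V$-flat. So $Z_0$ has pure dimension $d$ and no embedded points. It agrees with $X_0$ over the smooth locus of $f$, which gives the inclusion.

For a coherent sheaf $\sG$ on $X_V$ with support in $N_V$ we have
\[
\sH(\sG_\eta)=\sH(\sG/\pi\sG)-\sH(\ker(\pi\colon\sG\to\sG)).
\]
Indeed, both sides are additive, so we may assume that $\sG$ is an $\sO_{N_V}$-module which is either $V$-flat or killed by $\pi$. In the first case the formula is the invariance of Euler characteristics. In the second, both sides vanish.

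Apply the formula to the kernel and cokernel of $\sO_{X_V}\to\sO_Z$, a map of $V$-flat sheaves which is bijective outside $N_V$. By the snake lemma, $\delta(X_\eta)=\sH(\coker\mu)-\sH(\ker\mu)$, where $\mu\colon\sO_{X_0}\to\sO_{Z_0}$ is the induced map. The assertion follows.
\end{proof}

Let $y\in Y$ be nonclosed, and let $y_0$ be a closed point in its closure. By \ref{dvr}, choose an excellent DVR $V$ with fraction field $\kappa(y)$ and center $y_0$. Since $\kappa(y_0)$ is perfect, $\ol{X_0}$ is geometrically normal and $\delta(X_0)=\delta(X_{y_0})$.

If $f$ is equinormalizable, then $\sT=0$, so $\delta(X_y)=\delta(X_{y_0})$. Thus $\delta$ is constant on each irreducible component of $Y$, and hence locally constant.

Conversely, let $\delta$ be locally constant. For the same $V$ we get $\sT=0$, so $Z\to\spec V$ is normal along its closed fiber. The locus where this map is not normal is closed and lies over $N_V$. It is therefore proper over $V$, hence empty. So $\ol{X_y}$ is geometrically normal for all $y$, and $\delta(X_y)$ is unchanged by field extension. The lemma now gives $\sT=0$ for an \emph{arbitrary} excellent DVR over $Y$, and $Z$ is then a simultaneous normalization. Closed points of $N$ map to closed points of $Y$, so Theorem~\ref{val} applies.
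\end{proof}

\begin{srmk}
Taking $N=X$ gives, for excellent bases, the criterion of \cite[Thm.\,4.2]{CL}. In that case flatness of $f$ can be dropped if $\delta(X_y)$ is replaced by $\sH(\ol{\sO_{X_y}})$, as in \cite[Thm.\,12]{Ko}: in Lemma~\ref{hilb}, apply the formula to $\sO_Z$ alone. If $N$ is finite over $Y$, then $\delta(X_y)$ is the integer studied in \cite{Gr} and \cite{GP}.
\end{srmk}

\section{Application to complex spaces.}

We use the following openness and Sard theorems \cite[Thm.\,2.1]{BF}, \cite{Fr}, \cite[Thm.\,I.5]{Mn}. The locus where a holomorphic map $Z\to Y$ fails to be normal is analytic. If $Z$ is normal and second countable and $Y$ is reduced, the image of this locus has empty interior. A complex space is \emph{weakly normal} if its local rings are seminormal.

\begin{ind}
Let $f$ be a holomorphic map satisfying \cond, let $x\in X$, and put $y_0=f(x)$. The constructions of \S2 can be carried out with convergent power series, and we keep the same notation. Since $B$ is the integral closure of $P$ in $\Lambda[1/D]$, it follows from \ref{nbc} that these objects complete to the ones attached to $\phi_x$.

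By \ref{Tzero} and openness, $T=0$ if and only if the restriction of $f$ to some neighborhood of $x$ is equinormalizable. We then say that $f$ is \emph{equinormalizable at $x$}. Local simultaneous normalizations are unique, so they glue.

We define the numbers $\ell_j$ for the actual fibers near $y_0$. Fix a convergent frame, and let $\Delta_j=\{|z_i|<r_i,\ i\le j\}\subset\CC^j$. Radii are always taken with $1\gg r_d\gg\dots\gg r_1>0$, each sufficiently small in terms of those already chosen. The point $y$ is then taken sufficiently close to $y_0$.

On $\Delta_d$ we have the sheaves $\Lambda_y=\sO_{\Delta_d}[w]/(g_y)$ and $\sQ_d[y]=\Lambda_y/h\ol{\Lambda_y}$. For $j=d-1,\dots,0$, let $\sG$ be the quotient of $\sQ_{j+1}[y]$ by the submodule generated by the $b_{j+1,a}$; there are none if $j+1=d$. If the support of $\sG$ is proper, hence finite, over $\Delta_j$, let $\sQ_j[y]$ be the direct image of $\sG$ and put
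\[
\ell_j(y)=\rk\sQ_j[y].
\]
This is the sum of the local lengths of $\sG$ on a general disc parallel to the $z_{j+1}$-axis. If the support is not proper, put $\ell_i(y)=\infty$ for $i\le j$. We have $\ell_j(y_0)=e_j$.
\end{ind}

\begin{slem}\label{anlem}
{\rm(a)} If $f$ is equinormalizable at $x$, then $\ell_j(y)=e_j$ for all $j$ and all $y$ near~$y_0$.

{\rm(b)} Suppose that $Y$ is normal, $T\ne0$, $j=\dim T$, and the frame is general. Then there is a nowhere dense analytic subgerm $Y_1\subset(Y,y_0)$, independent of the radii, such that $\ell_j(y)>e_j$ for all $y\notin Y_1$ near $y_0$.
\end{slem}

\begin{proof}
Apply the same recursion to the sheaf $\sQ$ on $\Delta_d\times Y$ defined by $Q$, shrinking $Y$ as needed. As long as $T$ is finite over $k_i$, this yields a coherent sheaf $\sQ_i$ on $\Delta_i\times Y$ whose stalk at the origin is $Q_i$. Cokernels and finite direct images commute with restriction to fibers. So for these $i$ the sheaf $\sQ_i[y]$ is defined, and the surjection $\sQ|_y\to\sQ_d[y]$ induces a surjection $\sQ_i|_y\to\sQ_i[y]$. The kernel of the second is a quotient of the direct image of the kernel of the first.

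(a) Here these surjections are bijective. By \ref{Tzero}, each $\sQ_j$ is $Y$-flat near the origin. It is therefore locally free of rank $e_j$ at a general nearby point of $\Delta_j\times\{y_0\}$. Hence $\ell_j(y)=e_j$.

(b) Let $E\subset\Delta_d\times Y$ be the image of the locus where $\ol X\to Y$ is not normal. It is analytic, and outside it $\sQ|_y\to\sQ_d[y]$ is bijective. Apply \ref{Tzero} at the points of $X_{y_0}$ near $x$. This shows that the germ of $E\cap(\Delta_d\times\{y_0\})$ lies in the support of $T$. So the germ of $E$ is finite over $\CC^j\times Y$.

By the Sard theorem, the image of this germ is a proper analytic subgerm. Thus some nonzero $s\in P_j$ vanishes on it. Let $Y_1$ be the set of $y$ for which $s(\cdot,y)$ is identically zero. For $y\notin Y_1$ the kernel of $\sQ_j|_y\to\sQ_j[y]$ has nowhere dense support. Hence
\[
\ell_j(y)=\rk(\sQ_j|_y)\ge\rk Q_j>e_j,
\]
by \ref{sub} and \ref{jump}.
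\end{proof}

\begin{thm}\label{mainan}
Let $f$ be a holomorphic map satisfying \cond, with $Y$ weakly normal. Choose a frame at $x$ which is general for the pullback of $f$ to each component of the normalization of $(Y,y_0)$ \textup{(see \ref{exist}).} The following are equivalent.

{\rm(i)} $f$ is equinormalizable at $x$.

{\rm(ii)} The numbers $\ell_{d-1}(y),\dots,\ell_0(y)$ are constant near $y_0$.

{\rm(iii)} The pullback of $f$ along every arc $(\CC,0)\to(Y,y_0)$ is equinormalizable at $x$.
\end{thm}

\begin{proof}
Condition (i) implies (ii) by \ref{anlem}(a), and (iii) by base change.

Suppose that (i) fails. By \ref{descent}, the defect is nonzero over some component $Y'$ of the normalization of $(Y,y_0)$. Then (ii) fails, by \ref{anlem}(b) applied over $Y'$. Take an arc in $Y'$ not contained in the resulting $Y_1$. By \ref{anlem}(a), the pullback along it cannot be equinormalizable at $x$. So (iii) fails too.
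\end{proof}

\begin{scor}\label{stratum}
For any holomorphic $f$ satisfying \cond\ and any $x\in X$, there is a closed reduced subgerm $Y^{\rm en}\subset(Y,y_0)$ with the following property. The pullback of $f$ to a weakly normal germ $S\to(Y,y_0)$ is equinormalizable at $x$ if and only if $S$ maps into $Y^{\rm en}$.
\end{scor}

\begin{proof}
Call an arc \emph{good} if the pullback along it is equinormalizable at $x$. By \ref{mainan}(ii), goodness is unaffected by a substitution $t\mapsto t^n$. Let $Y^{\rm en}$ be the smallest analytic germ containing all good arcs, and let $Y'$ be the normalization of one of its components.

Every arc in that component lifts to $Y'$ after such a substitution. By minimality of $Y^{\rm en}$, no nowhere dense analytic subgerm of $Y'$ contains all its good arcs. By \ref{anlem}, the pullback to $Y'$ is equinormalizable at $x$. Thus the good arcs are exactly the arcs in $Y^{\rm en}$. Now apply \ref{mainan}(iii) over $S$.
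\end{proof}

\begin{thm}\label{projan}
Let $f$ be a flat holomorphic map satisfying \cond, with $Y$ weakly normal. Suppose that $f$ is normal outside a closed subspace $N$ which is projective over $Y$, and define $\delta(X_y)$ as in \S\textup4. Then $f$ is equinormalizable if and only if $\delta(X_y)$ is locally constant.
\end{thm}

\begin{proof}
First let $Y$ be a disc. Put $Z=\ol X$ and $\sT_t=\ol{\sO_{X_t}}/\sO_{Z_t}$. The proof of \ref{hilb}, with Grauert's invariance of Euler characteristics, shows that $\delta(X_t)-\sH(\sT_t)$ is independent of $t$. By the Sard theorem, $\sT_t=0$ for some $t$. So $\delta$ is constant if and only if all $\sT_t$ vanish, that is, if and only if $f$ is equinormalizable.

In general, sufficiency now follows from \ref{mainan}(iii). Necessity follows because any two points of a connected complex space are joined by a finite chain of holomorphic discs.
\end{proof}

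\section{Sharpness.}

\begin{prop}\label{sharp}
Let $R$ be a reduced complete noetherian local ring with perfect residue field. If $R$ is not seminormal, there is a flat $\phi\colon R\to A$ satisfying \condl\ for which, in any frame, the $\ell_j(y)$ are constant, but which is not equinormalizable.
\end{prop}

\begin{proof}
We use the classical $\delta$-constant deformation of the cusp. By \ref{sn} there is a $t\in\ol R\setminus R$ with $t^2,t^3\in R$; necessarily $t^2,t^3\in\fm$. Put
\[
A=R[[z]][w]/(w^2-z^3+3t^2z-2t^3).
\]
Over $R'=R[t]$ this has the simultaneous normalization $R'[[u]]$, with $z=u^2-2t$ and $w=u(z-t)$. The map $\spec R'\to\spec R$ is bijective with trivial residue field extensions. So the $\ell_j(y)$ are constant, by \ref{Tzero}.

Suppose that $A$ had a simultaneous normalization $B$. Then $B/A$ would be $R$-free of rank one, and $z$ would act on it by some $a\in R$. By uniqueness, $B\otimes_RR'=R'[[u]]$. So $(B/A)\otimes_RR'$ is generated by $u$, and $(z-t)u=w$ vanishes in it. Hence $t=a\in R$, a contradiction.
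\end{proof}

\begin{prop}\label{nogo}
There are flat families $F,F'\to(\CC,0)$ of reduced germs of pure dimension two with the following properties.

{\rm(a)} The special fibers are isomorphic.

{\rm(b)} For representatives in a small ball and all sufficiently small $t\ne0$, there is a bijection $F_t\to F'_t$ under which corresponding germs are isomorphic.

{\rm(c)} $F$ is equinormalizable and $F'$ is not.
\end{prop}

\begin{proof}
The ingredients are classical: nonnormal hyperplane sections of cones over irregular surfaces, and generic projections to $\CC^3$, as used in \cite{JS}.

\emph{Two threefolds.} Let $E$ be a smooth plane cubic. Let $S\subset\PP^6$ be the del Pezzo surface obtained by blowing up three noncollinear points of $E$, and let $S'=E\times\PP^1\subset\PP^5$ be the Segre embedding. Each has a hyperplane section isomorphic to $E$, of degree $6$. Line bundles of degree $6$ on $E$ differ by translations, so we may identify the two polarizations with a single $L$.

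Let $Z$ and $Z'$ be the spectra of the section rings of $S$ and $S'$, and let $t$ be the linear forms cutting out these curves. The fibers of $t$ other than $t=0$ are smooth. As $H^1(S,\sO(n))=0$ for all $n$, the fiber $Z_0$ is the normal cone $C=\spec\bigoplus_nH^0(E,L^n)$. The ring of $Z'_0$ is a graded subring of that of $C$, equal to it in large degrees. Its degree-one part has dimension $5$ instead of $6$. Thus $Z'_0$ is not normal, and its normalization is $C$.

\emph{Projection.} Three general elements $x_1,x_2,x_3$ of that five-dimensional space map $E$ birationally onto a nodal plane curve $\Gamma$. Lift them to linear forms on $Z$ and on $Z'$, and map each threefold to $\CC^3\times\CC$ by
\[
(x_1+tp_1,\ x_2+tp_2,\ x_3+tp_3,\ t),
\]
where the $p_i$ are general polynomials of large degree. These maps are finite at the vertex. Their images are hypersurface germs $X$ and $X'$, with normalizations $Z$ and $Z'$. Both have as special fiber the reduced cone over $\Gamma$. So $X$ is equinormalizable and $X'$ is not.

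Polynomials of large degree realize arbitrary $2$-jets at any four points of a smooth fiber. By parametric transversality, for all but finitely many $t$ the maps on the fibers are locally stable. Their images then have only ordinary singularities: normal crossings of two sheets, triple points and pinch points. Outside the origin, the special fiber is the image of an immersion with transverse double points. So the triple and pinch points tend to the origin with $t$. For small $t\ne0$, let $X_t$ have $a$ pinch points and $b$ triple points, and let $a'$ and $b'$ be the corresponding numbers for $X'_t$.

\emph{Equalizing the counts.} Put $q_n=\prod_{i=1}^n(s-it)$ for $n\ge0$. In $(u,v,s)$-space consider the families
\[
U_n\colon\ v^2=u(u-tq_n)^2,\qquad V_n\colon\ uv(u+v-tq_n)=0.
\]
Their special fibers are reduced and do not depend on $n$. Both are equinormalizable: $U_n$ is normalized by $u=r^2$, $v=r(r^2-tq_n)$, and $V_n$ by separating its three components. For $t\ne0$, the fiber of $U_n$ has exactly $n$ pinch points and that of $V_n$ has exactly $n$ triple points. All their other singular points are normal crossings of two sheets.

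In each of these families choose a section through the origin which lies in the smooth part of the fiber for small $t\neq0$. The image of a general line through the origin of a component of the normalization will do. Let $\vee$ denote gluing along the sections, and put
\[
F=X\vee U_{a'}\vee V_{b'},\qquad F'=X'\vee U_a\vee V_b.
\]
The local ring of such a union is $\CC\{t\}\oplus I_1\oplus I_2\oplus I_3$, where the $I_i$ are the ideals of the sections. So it is flat, and gluing commutes with passage to fibers. This gives (a).

For small $t\ne0$, each of $F_t$ and $F'_t$ has $a+a'$ pinch points and $b+b'$ triple points. Each has one point where three smooth surfaces meet with independent tangent planes. The remaining points are smooth points and normal crossings of two sheets, with a continuum of each. This gives (b). Normalization undoes the gluing, so (c) follows from the properties of $X$ and $X'$.
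\end{proof}

\end{document}
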